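# Dynamic Assortment Optimization with Arbitrary Prices and Arbitrary Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller stocks at most $K$ units of differently priced products. A random number of customers then arrive, and each chooses among the products still in stock. When the number of customers has an arbitrary distribution, no polynomial-time constant-factor approximation was known, even under the multinomial logit (MNL) model. We give a polynomial-time approximation scheme for MNL and show that exact optimization is NP-hard. For the more general Markov chain model we give a $(1/2-\varepsilon)$-approximation, which matches the best known factor for a single customer.

## 1. Introduction

### The problem

Products $i\in[n]$ have prices $r_i\ge0$. The outside option $0$ has price $r_0=0$. The seller chooses an inventory $c\in\mathbb Z_+^n$ with $|c|:=\sum_i c_i\le K$. Then $T$ customers arrive one at a time. Each sees all products in stock and buys at most one unit. Preferences are i.i.d. and independent of $T$. The law of $T$ is arbitrary and is given as a finite list of values and probabilities.

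Let $R_t(c)$ be the expected revenue from $t$ customers, and put
$$F(c)=\mathbb E\,R_T(c),\qquad \mathrm{OPT}=\max_{|c|\le K}F(c).$$
We write $\pi(A)$ for the expected payment of one customer who is offered the set $A$. We consider two choice models.

* **MNL.** Products have weights $w_i>0$. A customer offered $A$ buys $i\in A$ with probability $w_i/(1+w(A))$, where $w(A)=\sum_{i\in A}w_i$.
* **Markov chain** [13]. A customer starts at a random state of $\{0\}\cup[n]$ and moves according to a transition matrix $P$. She chooses the first state of $A\cup\{0\}$ that she visits. State $0$ is absorbing and is reached almost surely from every state. MNL is a special case.

### Previous results

Stockout-based substitution has been studied since Mahajan and van Ryzin [2]. For MNL, Aouad, Levi and Segev [3] gave the first constant factor when $T$ has increasing failure rate (IFR), and asked about general distributions. Sun, Udwani and Shen [4] improved the constant and list general distributions as open. The best factors, due to Zuo et al. (2026) as reported in [1, §1.2], are $1-1/e-\varepsilon$ for deterministic $T$ and $1/2-\varepsilon$ for IFR $T$. Aouad and Segev [5] achieve $1-\varepsilon$ for arbitrary $T$, but their running time has $\log(w_{\max}/w_{\min})$ in the exponent and so is not polynomial.

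For the Markov chain model with $T\equiv1$, Désir, Goyal, Segev and Ye [7] gave a $(1/2-\varepsilon)$-approximation and proved APX-hardness. The reduction of Feldman, Huang and Zhang [6], which improves one of Fu et al., turns this into the dynamic guarantees in the table below. Mouchtaki et al. [9] give additive guarantees for a variant with stocking costs.

Sun and Udwani [1] treat arbitrary $T$ when *all prices are equal*. They obtain $1-1/e-\varepsilon$ for the Markov chain model and leave unequal prices open.

The polynomial-time guarantees for arbitrary prices are as follows.

| Model | Deterministic $T$ | IFR $T$ | Arbitrary $T$ | **This paper, arbitrary $T$** |
|---|---|---|---|---|
| MNL | $1-1/e-\varepsilon$ | $1/2-\varepsilon$ | no constant | $1-\varepsilon$ |
| Markov chain | $\approx0.243$ | $\approx0.216$ | no constant | $1/2-\varepsilon$ |

### New results

**Theorem 1.** *Under MNL, for every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm finds a feasible $c$ with $F(c)\ge(1-\varepsilon)\mathrm{OPT}$. All data, including $K$ and the values of $T$, may be written in binary. Exact optimization is NP-hard, even when $T$ takes two values.*

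**Theorem 2.** *Under the Markov chain model, a randomized algorithm finds a feasible $c$ such that $F(c)\ge(1/2-\varepsilon)\mathrm{OPT}$ with probability at least $1-\delta$. The number of arithmetic and sampling operations is polynomial in $n$, $K$, $1/\varepsilon$, $\log(1/\delta)$ and the input size.*

Both theorems improve the known factors even for deterministic $T$. By the APX-hardness in [7], Theorem 1 does not extend to the Markov chain model unless P = NP.

The main new step for Theorem 1 is a restart lemma (Lemma 2). It shows that only a constant number of demand scales need to be controlled, which reduces the problem to knapsack in constant dimension. The main new step for Theorem 2 is a comparison inequality (Lemma 6). It bounds the optimum by marginal values, although $F$ is neither monotone nor submodular. The two proofs are independent.

## 2. The approximation scheme for MNL

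Let $\varepsilon=1/J$ for an integer $J\ge30$. We obtain a factor $1-O(\varepsilon)$ with an absolute implied constant, which suffices after rescaling $\varepsilon$.

### 2.1 Separable bounds on revenue

For real $y,k\ge0$, let $\psi(y,k)=\mathbb E\min\{\mathrm{Poi}(y),k\}$. As a function of $k$, it is nondecreasing, concave, 1-Lipschitz, and affine between consecutive integers. For integer $k$ we have $\partial_y\psi=\Pr[\mathrm{Poi}(y)<k]$, so $\psi$ is also nondecreasing and concave in $y$. For $\alpha,\beta\in[0,1]$,
$$\psi(\alpha y,\beta k)\ge\alpha\beta\,\psi(y,k),\qquad \psi(\beta y,\beta k)\le\beta\,\psi(y,k).\tag{1}$$
The first inequality is concavity in each argument. For the second, obtain $\mathrm{Poi}(\beta y)$ by thinning $\mathrm{Poi}(y)$ and apply Jensen's inequality conditionally. For integer $k\ge1$, the derivative formula and Markov's inequality give
$$\psi(y,k)\ge y\Pr[\mathrm{Poi}(y)<k]\ge y(1-y/k).\tag{2}$$

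For $x\in\mathbb R_+^n$, define
$$m_x(s)=s+\sum_i\psi(w_is,x_i),\qquad \rho_x(s)=\sum_i r_i\,\psi(w_is,x_i),\qquad W_x=1+w(\operatorname{supp}x).$$
The function $m_x$ is continuous and strictly increasing, and $s\le m_x(s)\le W_xs$.

**Lemma 1.** *Let $c\in\mathbb Z_+^n$ and $t\in\mathbb Z_+$.*

*(a) $R_t(c)\ge\rho_c(t/W_c)$.*

*(b) If $t\ge2\varepsilon^{-3}$ and $m_c(s)\le(1-\varepsilon)t$, then $R_t(c)\ge(1-\varepsilon)\rho_c(s)$.*

*(c) If $t\ge2\varepsilon^{-3}$ and $m_c(s)\ge(1+\varepsilon)t$, then $R_t(c)\le\rho_c(s)/(1-\varepsilon)$.*

*Proof.* (a) While $i$ is in stock, each customer buys it with probability at least $w_i/W_c$. Its sales therefore stochastically dominate $\min\{\mathrm{Bin}(t,w_i/W_c),c_i\}$. A binomial variable is smaller in convex order than the Poisson variable with the same mean. So the expected sales are at least $\psi(tw_i/W_c,c_i)$.

For (b) and (c) we use Poisson clocks, as in Zhou, Wang and Zhang [10]. Let $N_0,N_1,\dots,N_n$ be independent Poisson processes with rates $1,w_1,\dots,w_n$, and let
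$$M(s)=N_0(s)+\sum_{i\in[n]}\min\{N_i(s),c_i\}.$$
Label each jump of $M$ by the process that caused it. By memorylessness, the labels have the law of the successive customers' choices. Also $\mathbb EM(s)=m_c(s)$.

The Poisson Poincaré inequality states that $\operatorname{Var}f(N)\le y\,\mathbb E(f(N+1)-f(N))^2$ for $N\sim\mathrm{Poi}(y)$. Together with (2), it gives $\operatorname{Var}M(s)\le m_c(s)$. Put $p=\Pr[M(s)<t]$.

(b) Chebyshev's inequality gives $1-p\le1/(\varepsilon^2t)\le\varepsilon$. The events $\{N_i(y)<c_i\}$ and $\{M(y)<t\}$ are decreasing in the independent variables $N_0(y),\dots,N_n(y)$. By Harris's inequality they are positively correlated. Hence the expected sales of $i$ to the first $t$ customers are
$$\int_0^\infty w_i\Pr[N_i(y)<c_i,\ M(y)<t]\,dy\ \ge\ p\int_0^s w_i\Pr[N_i(y)<c_i]\,dy=p\,\psi(w_is,c_i).$$

(c) The function $m/(m-t)^2$ decreases for $m>t$, so Chebyshev's inequality gives $p\le(1+\varepsilon)/(\varepsilon^2t)\le\varepsilon$. Split time into blocks of length $s$. Let $M_l$ and $Y_l$ be the customer count and the revenue that the clock increments in block $l$ would produce from a fresh inventory $c$. The pairs $(M_l,Y_l)$ are i.i.d., and $\mathbb EY_l=\rho_c(s)$.

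The actual revenue from the first $t$ customers during block $l$ is at most $Y_l$. It is zero unless $M_1,\dots,M_{l-1}<t$, because $M((l-1)s)$ is at least each of these counts. Therefore $R_t(c)\le\sum_{l\ge1}p^{l-1}\rho_c(s)\le\rho_c(s)/(1-\varepsilon)$. ∎

### 2.2 The restart lemma

Part (b) needs one constraint for each scale of $t$. Part (a) covers all $t$ with a single constraint on $W_c$, but it can be very weak if products sell out early. We now modify any inventory so that part (a) captures its revenue for all small $t$, while preserving its revenue for all large $t$.

Fix an integer $a\ge2/\varepsilon$ and put $b=a/\varepsilon^2$. Define
$$U_t(c)=\begin{cases}\rho_c(t/W_c),&t\le a,\\ 0,&a<t<b,\\ \rho_c\big(m_c^{-1}((1+3\varepsilon)t)\big),&t\ge b.\end{cases}$$

**Lemma 2.** *For every $u\in\mathbb Z_+^n$ there is a random $c\in\mathbb Z_+^n$ such that $|c|\le|u|+2\varepsilon b$ always, and*
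$$\mathbb E\,U_t(c)\ge(1-6\varepsilon)R_t(u)\qquad\text{for all }t\notin(a,b).$$

*Proof.* Run the inventory $u$ for $a$ customers. Let $A_1\supseteq\dots\supseteq A_a$ be the sets they are offered, and let $d$ be the inventory left afterwards. Let $S$ be a set among $A_1,\dots,A_a$ with the largest value of $\pi$. Then $\operatorname{supp}d\subseteq S$. Put $W=1+w(S)$ and
$$c_i=\max\Big\{d_i,\Big\lceil\frac{aw_i}{\varepsilon W}\Big\rceil\Big\}\quad(i\in S),\qquad c_i=0\quad(i\notin S).$$
Thus $c\ge d$ and $W_c=W$.

If $d_i\ge1$, then $c_i-d_i\le aw_i/(\varepsilon W)$. At most $a$ products of $S$ have $d_i=0$, and each of them exceeds this bound by at most one. Hence
$$|c-d|\le a/\varepsilon+a\le2\varepsilon b.\tag{3}$$
This proves the size bound.

Let $t\le a$. For $i\in S$ we have $tw_i/W\le\varepsilon c_i$, so (2) gives $U_t(c)\ge(1-\varepsilon)t\,\pi(S)$. On the other hand, $R_t(u)=\mathbb E\sum_{l\le t}\pi(A_l)\le t\,\mathbb E\pi(S)$. The claim follows for these $t$.

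Let $t\ge b$. Splitting off the first $a$ customers and using $R_{t-a}\le R_t$ gives
$$R_t(u)\le\mathbb E\big[a\,\pi(S)+R_t(d)\big].\tag{4}$$
Fix a realization, and put $s=m_c^{-1}((1+3\varepsilon)t)$. By (3), $m_d(s)\ge(1+\varepsilon)t$. Lemma 1(c) and $d\le c$ then give $R_t(d)\le(1+2\varepsilon)\rho_c(s)$.

Moreover $s\ge t/W\ge a/(2\varepsilon W)$. Applying (2) with $y=aw_i/(2\varepsilon W)\le c_i/2$ gives
$$\rho_c(s)\ge\rho_c\Big(\frac a{2\varepsilon W}\Big)\ge\frac{a\,\pi(S)}{4\varepsilon}.$$
So the bracket in (4) is at most $(1+6\varepsilon)\rho_c(s)=(1+6\varepsilon)U_t(c)$. ∎

### 2.3 Reduction to knapsack in constant dimension

Assume for now that $K\ge K_0:=J^{2J+2}$. Put
$$a_l=\lfloor KJ^{-2J}\rfloor J^{2l}\qquad(0\le l\le J).$$
For a choice $a=a_l$ with $l<J$, we have $b=a_{l+1}$ and $J^4\le b\le K$. Let $t_j=b(1+\varepsilon)^j$, and let $D$ be the least index with $t_D\ge K/\varepsilon$. Since $K/(\varepsilon b)\le J^{2J}$,
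$$D+1\le2J(J+1)\ln J+2\le J^3\le\varepsilon b.\tag{5}$$
In particular, $D$ is bounded in terms of $\varepsilon$ alone.

Let $\overline W=1+w([n])$. A **guess** consists of a choice of $a$ together with integer powers of $1+\varepsilon$
$$W\in[1,2\overline W],\qquad s_j\in[t_j/(2\overline W),\,2t_j]\quad(0\le j<D).$$
There are $J\cdot O(J\log(2\overline W))^{D+1}$ guesses. Given a guess, define
$$\sigma(t)=\begin{cases}t/W,&t\le a,\\0,&a<t<b,\\ s_j,&t_j\le t<t_{j+1},\ j<D,\\(1-2\varepsilon)t,&t\ge t_D,\end{cases}\qquad V(z)=\mathbb E\,\rho_z(\sigma(T)).$$
Call $z\in\mathbb Z_+^n$ **$\gamma$-feasible** if
$$|z|\le\gamma K,\qquad W_z\le\gamma W,\qquad m_z(s_j)\le\gamma(1-\varepsilon)t_j\quad(0\le j<D).\tag{6}$$
The objective $V$ and these $D+2$ constraints are all separable across products.

**Lemma 3.** *For every guess, every 1-feasible $z$ satisfies $F(z)\ge(1-\varepsilon)V(z)$.*

*Proof.* We check that $R_t(z)\ge(1-\varepsilon)\rho_z(\sigma(t))$ for each $t$. For $t\le a$, use Lemma 1(a). For $a<t<b$, the right side is zero. For $t\ge b$, use Lemma 1(b). Its hypothesis follows from (6) if $t<t_D$, and from $m_z(\sigma(t))\le\sigma(t)+K\le(1-\varepsilon)t$ otherwise. ∎

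**Lemma 4.** *Some guess has a $(1-\varepsilon)$-feasible $z$ with $V(z)\ge(1-22\varepsilon)\mathrm{OPT}$.*

*Proof.* Let $u$ be optimal. The $J$ intervals $(a_l,a_{l+1})$ are disjoint, so one of them, $(a,b)$, satisfies
$$\mathbb E\big[R_T(u)\mathbf 1\{a<T<b\}\big]\le\varepsilon\,\mathrm{OPT}.$$
Average Lemma 2 over $T$. Some realization $c$ then satisfies
$$|c|\le(1+2\varepsilon)K,\qquad \mathbb E\,U_T(c)\ge(1-7\varepsilon)\mathrm{OPT}.$$

*Scaling.* Let $\beta=1-7\varepsilon$ and $x=\beta c$. Obtain $W$ by rounding $W_c/(1-\varepsilon)$ up to a power of $1+\varepsilon$. Obtain $s_j$ by rounding $\beta\,m_c^{-1}((1+3\varepsilon)t_{j+1})$ down to a power of $1+\varepsilon$. These numbers lie in the permitted ranges because $s\le m_c(s)\le\overline Ws$. By the second inequality in (1),
$$m_x(s_j)\le\beta(1+3\varepsilon)(1+\varepsilon)t_j\le(1-3\varepsilon)t_j.$$
Also $|x|\le(1-5\varepsilon)K$.

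For $t\notin(a,b)$, compare $\sigma(t)$ with the argument of $\rho_c$ in $U_t(c)$. In the ranges $t\le a$, $b\le t<t_D$ and $t\ge t_D$, their ratio is at least
$$\frac{1-\varepsilon}{1+\varepsilon},\qquad\frac\beta{1+\varepsilon},\qquad\frac{1-2\varepsilon}{1+3\varepsilon},$$
respectively. Each is at least $1-8\varepsilon$. The first inequality in (1) gives
$$V(x)\ge\beta(1-8\varepsilon)\,\mathbb EU_T(c)\ge(1-22\varepsilon)\mathrm{OPT}.$$

*Rounding.* On the box $\prod_i[\lfloor x_i\rfloor,\lceil x_i\rceil]$, the functions $V(y)$, $|y|$ and $m_y(s_j)$ are affine in $y$. Maximize $V(y)$ over this box subject to the $D+1$ constraints $|y|\le|x|$ and $m_y(s_j)\le m_x(s_j)$. An optimal vertex has at most $D+1$ fractional coordinates. Round these up to obtain $z$.

Then $V(z)\ge V(x)$ and $W_z\le W_c\le(1-\varepsilon)W$. By (5), rounding adds at most $\varepsilon b$ to each other left side in (6). Hence $|z|\le(1-4\varepsilon)K$ and $m_z(s_j)\le(1-2\varepsilon)t_j\le(1-\varepsilon)^2t_j$. ∎

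### 2.4 The algorithm

**Case $K\ge K_0$.** Restrict each $z_i$ to the values $0$ and $\lceil(1+\varepsilon)^l\rceil\le K$, $l\ge0$. Rounding an integer vector down to this grid preserves (6). By (1), it decreases $V$ by a factor of at most $1+\varepsilon$.

For each guess, divide each constraint in (6) by its right side at $\gamma=1$. The left side is now a sum of $n+1$ nonnegative terms: a constant and one term per product. Replace each term by a multiple of $\varepsilon/(2n+2)$ that overestimates it by at most $\varepsilon/(n+1)$, and discard options with a rounded term above $1$.

Dynamic programming over the products maximizes $V$ subject to all rounded sums being at most $1$. It has $O(n/\varepsilon)^{D+2}$ states per product. Its output is 1-feasible, and it is at least as good as every $(1-\varepsilon)$-feasible grid vector.

Return the output with the largest $V$ over all guesses. Lemmas 3 and 4 show that it earns $(1-O(\varepsilon))\mathrm{OPT}$. For input size $I$, the running time is $(I/\varepsilon)^{O(\varepsilon^{-2}\log(1/\varepsilon))}$.

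This procedure needs $\psi(y,k)$, for integer $k\ge1$, only to a relative accuracy $\kappa=\Theta(\varepsilon/n)$. Such errors in $V$ cost a further factor $1-O(\varepsilon)$. The required values can be computed in polynomial time:

* If $k\ge\kappa^{-2}$, use $\min\{y,k\}$. Concavity gives $\psi(y,k)\ge\min\{y,k\}\,\psi(k,k)/k$, and $\psi(k,k)\ge k-\sqrt k$.
* If $y\le\kappa$, use $y$, by (2).
* Otherwise $\psi(y,k)\ge\kappa/2$, and it suffices to evaluate $k-\sum_{l<k}(k-l)e^{-y}y^l/l!$ to additive accuracy $\kappa^2/2$.

**Case $K<K_0$.** Enumerate the at most $(n+1)^{K_0}$ feasible inventories. For each one, the remaining stock is a Markov chain with at most $2^K$ states, and $R_t(c)$ is a nonnegative combination of entries of its $t$-step transition matrix. Compute this matrix by repeated squaring in floating point. There are no subtractions, so mantissas of $O(K+\log(t/\varepsilon))$ bits give relative error at most $\varepsilon$. Return the inventory with the best computed value of $F$.

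This proves the algorithmic part of Theorem 1.

### 2.5 NP-hardness

Take a Partition instance: positive integers $\alpha_1,\dots,\alpha_n$ with sum $2B$, where $B$ is an integer. Let $\eta=1/(100B^2)$ and $K=n$. Product $i$ has weight $w_i=\alpha_i/B$ and price $1-\eta w_i$. One additional filler product has weight $\eta$ and price $1$. Let $T=1$ with probability $p=4\eta/(1+4\eta)$, and let $T=t:=K^2/\eta^3$ otherwise. Then
$$F(c)/p=\pi(\operatorname{supp}c)+R_t(c)/(4\eta).$$

Let $S$ be the set of stocked non-filler products, and let $y=w(S)\le2$. We use three estimates.

* All prices lie in $[1-2\eta,1]$, so $\pi(\operatorname{supp}c)$ is within $2\eta$ of $y/(1+y)$.
* While stock remains, each customer buys with probability at least $\eta/2$. By Markov's inequality, stock remains after $t$ customers with probability at most $2K/(\eta t)$. So $R_t(c)/(4\eta)$ is within $\eta$ of $r\cdot c/(4\eta)$.
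* We have $r\cdot c\le K-\eta y$. Equality holds if $c$ has one unit of each product of $S$ and filler in the remaining capacity.

Therefore $\mathrm{OPT}/p-K/(4\eta)$ is within $3\eta$ of
$$\max_{S\subseteq[n]}\Big(\frac y{1+y}-\frac y4\Big)=\frac14-\min_{S\subseteq[n]}\frac{(y-1)^2}{4(1+y)}.$$
The last minimum is zero if a partition exists. Otherwise it is at least $1/(12B^2)>6\eta$. So if a partition exists, every optimal inventory has $y=1$ and exhibits one. This completes the proof of Theorem 1. ∎

## 3. The Markov chain model

The algorithm examines products from an optimal unconstrained assortment, rejects those whose marginal value is below a threshold, and recomputes the assortment. This screening idea comes from the single-customer algorithms in [7] and especially Udwani [8].

With many customers there is a further difficulty. A product that is never examined can become valuable after other products sell out. We bound its value by the marginal values of the *last* stocked units, and we use fractional inventories to set those marginals equal to the threshold.

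### 3.1 Serving customers in any order

A *configuration* $\xi\in\mathbb Z_+^n$ records how many customers stand at each product. Given an inventory $c$, a *legal move* picks a product $i$ holding more than $c_i$ customers and moves one of them one step according to $P$. Customers who reach $0$ disappear. Let $Z_c(\xi)\le c$ be the configuration reached when no legal move remains.

The law of $Z_c(\xi)$ does not depend on the order of moves. This is the abelian property of Diaconis and Fulton [11]; a version for reordering customers appears in [1]. We recall the proof.

Give each product an i.i.d. stack of destinations, used in order by the customers leaving it. Serving the customers one at a time is a legal sequence, and it terminates almost surely. Suppose a terminating legal sequence makes $k_i$ moves from each $i$. Consider the first move of another legal sequence that exceeds one of these counts, say at $i$. Before that move, $i$ has sent out exactly $k_i$ customers and has received no more than in the terminating sequence. It therefore holds at most $c_i$ customers, a contradiction. So all maximal legal sequences terminate with the same counts and the same final configuration.

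Define $G(c,\xi)=\mathbb E[r\cdot Z_c(\xi)]$. If $\Xi$ is the configuration of starting states of the $T$ customers, then $F(c)=\mathbb E\,G(c,\Xi)$.

If $c\le d$, moves legal for $d$ are legal for $c$. Thus $Z_c(\xi)$ can be generated by first generating $Z_d(\xi)$ and then continuing with fresh randomness. In particular,
$$\mathbb E\,G(c,Z_d(\xi))=G(c,\xi)\qquad(c\le d).\tag{7}$$

Let $h_A(j)$ be the expected payment of a customer who starts at $j$ and is offered $A$. Let
$$H_j(c,\xi)=\mathbb E\,h_A(j),\qquad\text{where }A=\{i:Z_c(\xi)_i<c_i\}$$
is the set of products left in stock. Write $e_j$ for the $j$th unit vector. Serving an extra customer last, or first, gives
$$G(c,\xi+e_j)=G(c,\xi)+H_j(c,\xi),\tag{8}$$
$$G(c+e_j,\xi+e_j)=G(c,\xi)+r_j.\tag{9}$$
If $c_j\ge1$, the value of the last unit of $j$ is
$$\Delta_j(c,\xi):=G(c,\xi)-G(c-e_j,\xi)=r_j-H_j(c,\xi).\tag{10}$$
To see (10), generate $Z_c(\xi)$ and then remove one unit of $j$. If $j\in A$, nothing changes, and $h_A(j)=r_j$. Otherwise one customer gives up $j$ and walks until she reaches $A\cup\{0\}$.

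### 3.2 Efficient sets

For $L\subseteq[n]$, consider optimal stopping of the chain with reward $r_i$ at $i\in L$ and reward zero elsewhere. Let $v_L$ be the value function, and let
$$\Gamma(L)=\{i\in L:v_L(i)=r_i\}.$$
We use the following standard facts [14, Ch. 3]:

* $v_L$ is the least nonnegative function with $v\ge Pv$ and $v\ge r$ on $L$. So it is nondecreasing in $L$ and computable by linear programming.
* $v_L=h_{\Gamma(L)}\ge h_A$ for every $A\subseteq L$.

Call $S$ **efficient** if $\Gamma(S)=S$. Every $S\subseteq\Gamma(L)$ is efficient, since $r_i\le v_S(i)\le v_L(i)=r_i$ for $i\in S$. In particular, subsets of an efficient set are efficient, and on these subsets $h_A=v_A$ is nondecreasing in $A$.

**Lemma 5.** *Consider inventories supported in a fixed efficient set $S$. For every $j\in[n]$, the function $H_j(c,\xi)$ is nondecreasing in $c$ and nonincreasing in $\xi$. For $c_j\ge1$, the marginal $\Delta_j(c,\xi)$ is nonnegative and nonincreasing in $c$.*

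*Proof.* A sold-out product stays sold out when more customers are served. It also stays sold out when the inventory is lowered and the process continues as in (7). In both cases $A$ can only shrink, so $h_A(j)$ can only decrease. The claims about $\Delta_j$ follow from (10) and $h_A(j)\le h_S(j)=r_j$. ∎

Thus $F$ is monotone and has diminishing returns on any efficient set. With equal prices every set is efficient, so Lemma 5 contains the submodularity theorem of [1].

### 3.3 The comparison inequality

A **screening** starts with $L=[n]$ and $S=\emptyset$. While $\Gamma(L)\ne S$, it examines some $j\in\Gamma(L)\setminus S$. It either *accepts* $j$ by adding it to $S$, or *rejects* $j$ by deleting it from $L$. Deletion can only lower $v_L$, so $S\subseteq\Gamma(L)$ throughout.

Fix a completed screening, and let $S$ be its final accepted set. Call the unexamined products *bypassed*. Number the products in order of examination, with the bypassed ones last. Write $c^j$ for $c$ with all coordinates after $j$ set to zero. Let $q_{ji}$ be the probability that a customer who starts at $j$ and is offered $S$ buys $i$.

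For an integer inventory $c$ with support exactly $S$, define
$$g_j(c)=\begin{cases}F(c^j)-F(c^j-e_j),&j\text{ accepted},\\ F(c^j+e_j)-F(c^j),&j\text{ rejected},\\ \sum_{i\in S}q_{ji}\,g_i(c),&j\text{ bypassed}.\end{cases}$$

**Lemma 6.** *For every $u\in\mathbb Z_+^n$,*
$$F(u)\le F(c)+\sum_j u_j\,g_j(c).$$

*Proof.* Let $\eta^{(j)}=Z_{u+c^j}(\Xi)$. For a configuration $\eta$, let $\eta_{\le j}$ be $\eta$ with all coordinates after $j$ set to zero, and put
$$\Psi_j(\eta)=G(c^j,\eta_{\le j})+\sum_{i>j}r_i\eta_i.$$
In words, customers at products after $j$ pay where they stand, and the others are served from the inventory $c^j$. We have $\mathbb E\Psi_0(\eta^{(0)})=F(u)$. By (7), $\mathbb E\Psi_n(\eta^{(n)})=F(c)$. The lemma follows by summing two inequalities over $j$:
$$\mathbb E\Psi_{j-1}(\eta^{(j-1)})\le\mathbb E\Psi_{j-1}(\eta^{(j)}),\tag{11}$$
$$\mathbb E\Psi_{j-1}(\eta^{(j)})\le\mathbb E\Psi_j(\eta^{(j)})+u_jg_j(c).\tag{12}$$

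*Proof of (11).* There is nothing to prove unless $j$ is accepted. Let $L$ be the screening's current set when $j$ is examined. It contains $S$ and every $i\ge j$, and $v_L(j)=r_j$.

Adding a customer at any product $i$ increases $\Psi_{j-1}$ by at most $v_L(i)$. Indeed, for $i\ge j$ the increase is $r_i$. For $i<j$ it is, by (8), an average of values $h_A(i)$ with $A\subseteq S\subseteq L$.

Generate $\eta^{(j-1)}$ from $\eta^{(j)}$ by removing $c_j$ units of $j$, one at a time. Each removal either changes nothing or displaces one customer. Her departure lowers $\Psi_{j-1}$ by $r_j$. She then follows the chain $X$ from $j$ until a stopping time $\tau$. Since $v_L\ge Pv_L$, her arrival raises $\Psi_{j-1}$ in expectation by at most
$$\mathbb E\,v_L(X_\tau)\le v_L(j)=r_j.$$
So no removal increases the expectation of $\Psi_{j-1}$.

*Proof of (12).* Fix $\eta=\eta^{(j)}$. Put $\zeta=\eta_{\le j-1}$, $k=\eta_j$ and $k_0=\min\{k,c_j\}$. Since $k\le u_j+c_j$, we have $k-k_0\le u_j$. By (9) and Lemma 5,
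$$G(c^j,\zeta+k_0e_j)=k_0r_j+G(c^j-k_0e_j,\zeta)\ge k_0r_j+G(c^{j-1},\zeta).$$
Adding the remaining customers at $j$ one at a time, using (8), gives
$$\begin{aligned}\Psi_{j-1}(\eta)-\Psi_j(\eta)&=G(c^{j-1},\zeta)+kr_j-G(c^j,\zeta+ke_j)\\&\le\sum_{l=k_0}^{k-1}\big[r_j-H_j(c^j,\zeta+le_j)\big].\end{aligned}\tag{13}$$
If $u_j=0$, the sum is empty and (12) holds. Assume $u_j\ge1$. Every configuration in the sum satisfies $\zeta+le_j\le\eta-e_j$. We bound each term using Lemma 5.

* If $j$ is accepted, the term is at most
$$r_j-H_j(c^j,\eta)=\Delta_j(c^j,\eta).$$

* If $j$ is rejected, then by (8) and (9) the term is at most
$$r_j-H_j(c^j,\eta-e_j)=r_j+G(c^j,\eta-e_j)-G(c^j,\eta)=\Delta_j(c^j+e_j,\eta).$$

* If $j$ is bypassed, then $c^j=c$. Also $j$ lies in the final set $L$, for which $\Gamma(L)=S$. Hence $r_j\le h_S(j)=\sum_{i\in S}q_{ji}r_i$. For $A\subseteq S$, the strong Markov property gives $h_A(j)=\sum_{i\in S}q_{ji}h_A(i)$. So the term is at most
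$$r_j-H_j(c,\eta)\le\sum_{i\in S}q_{ji}\Delta_i(c,\eta)\le\sum_{i\in S}q_{ji}\Delta_i(c^i,\eta).$$

In each case the final bound is nonnegative for every $\eta$, because the inventories in it have efficient support. For rejected $j$, this holds because $\operatorname{supp}(c^j+e_j)\subseteq\Gamma(L)$ at the time $j$ is examined. The sum in (13) is therefore at most $u_j$ times this bound.

All inventories in the final bounds are at most $u+c^j$. By (7), the expectation of each bound over $\eta^{(j)}$ is exactly $g_j(c)$. This proves (12). ∎

### 3.4 Estimating revenue

For $x\in\mathbb R_+^n$, let $\bar F(x)=\mathbb EF(c)$, where each $c_i$ is independently $\lfloor x_i\rfloor$ or $\lceil x_i\rceil$, with mean $x_i$. We call $c$ the *random rounding* of $x$.

Let $B=\max_iF(e_i)$. This is computable: $F(e_i)=r_i\,\mathbb E[1-(1-p_i)^T]$, where $p_i$ is the probability that a customer's unstopped walk visits $i$. A unit of $i$ can sell only if some such walk visits $i$. Hence
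$$B\le\mathrm{OPT}\le KB.$$
We may assume that $B>0$ and that $1/\varepsilon$ is an integer. Put $\theta=\varepsilon B/K$. The next estimator is a variant of the conditional simulation in [1].

**Lemma 7.** *Suppose $|\operatorname{supp}x|\le K$ and $|x|\le2K$. Then $\bar F(x)$ can be estimated within $\theta/2$, with failure probability $\delta'$, using $O(K^6\varepsilon^{-2}\log(2/\delta'))$ simulations of at most $3K$ sales each.*

*Proof.* Draw the random rounding $c$, which has at most $3K$ units. Simulate its sales to an unlimited stream of customers, jumping between sales by geometric waiting times. Stop when the purchase probability is zero.

Suppose the first $k-1$ sales end at customer $s$ (with $s=0$ for $k=1$) and leave the set $A$ in stock, with purchase probability $p>0$. Count the revenue of the $k$th sale only if it occurs by customer $T$. Its conditional expectation is then
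$$Y_k=\frac{\pi(A)}p\,\mathbb E\big[1-(1-p)^{(T-s)^+}\big].$$
This is at most the expected revenue of the first sale from the inventory with one unit of each product in $A$. That inventory is feasible, so $Y_k\le\mathrm{OPT}$.

Thus $\sum_kY_k$ is an unbiased estimator of $\bar F(x)$ with values in $[0,3K^2B]$. Hoeffding's inequality gives the claim. ∎

### 3.5 Proof of Theorem 2

For each threshold $\lambda\in\{\theta,2\theta,\dots,B\}$, run a screening that maintains a fractional inventory $x$, initially zero. When product $j$ is examined, let
$$f(y)=\bar F(x+ye_j)-\bar F(x),\qquad d_j(y)=f(y)-f(y-1).$$
Estimate $d_j(1),\dots,d_j(K)$ within $\theta$, and interpolate linearly to obtain $\hat d_j$ on $[1,K]$. Since $d_j$ is affine between integers, $|\hat d_j-d_j|\le\theta$ on the whole interval. Then proceed as follows.

1. If $\hat d_j(1)<\lambda$, reject $j$.
2. Otherwise, let $y$ be the largest point of $[1,K]$ with $\hat d_j(y)\ge\lambda$.
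   * If $|x|+y<K$, accept $j$ and set $x_j=y$.
   * If $|x|+y\ge K$, set $x_j=K-|x|$ and stop early.

Every accepted coordinate is at least $1$, so Lemma 7 applies to all queries. There are polynomially many estimates, including those used below. By a union bound, we may assume that all of them are accurate, except with probability $\delta$.

We claim that the resulting $x$ satisfies
$$\bar F(x)\ge\min\{\lambda K,\ \mathrm{OPT}-\lambda K\}-\theta K.\tag{14}$$

*Suppose the run stops early.* By Lemma 5, each $f$ is concave, and $f(0)=0$. For the point $y$ chosen in step 2 and any $y'\in[0,y]$,
$$f(y')\ge y'\,\frac{f(y)}y\ge y'\,d_j(y)\ge(\lambda-\theta)y'.$$
Summing over the stocked products gives $\bar F(x)\ge(\lambda-\theta)K$.

*Suppose the screening completes.* Let $c$ be the random rounding of $x$. Its support is always exactly $S$, because $x_j\ge1$ on $S$.

* For accepted $j$, we have $x_j<K$, so $\hat d_j(x_j)=\lambda$ by continuity. Since $c_j-1$ is the random rounding of $x_j-1$, we get $\mathbb Eg_j(c)=d_j(x_j)\le\lambda+\theta$.
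* For rejected $j$, we have $\mathbb Eg_j(c)=d_j(1)\le\lambda+\theta$.
* For bypassed $j$, the same bound follows from $\sum_iq_{ji}\le1$.

Apply Lemma 6 to an optimal $u$ and take expectations. This gives $\mathrm{OPT}\le\bar F(x)+(\lambda+\theta)K$, and (14) is proved.

One of the thresholds is within $\theta$ of $\mathrm{OPT}/(2K)$. For that threshold, (14) gives
$$\bar F(x)\ge\mathrm{OPT}/2-2\theta K.$$

It remains to round each $x$, which we do by pipage rounding [12]. The support of $x$ is efficient and has size at most $K$. By Lemma 5, on the box $\prod_i[\lfloor x_i\rfloor,\lceil x_i\rceil]$ the function $\bar F$ is multilinear and nondecreasing, with nonpositive mixed second derivatives. It is therefore convex along each direction $e_i-e_j$.

While two coordinates $i,j$ are fractional, consider the maximal segment through $x$ in direction $e_i-e_j$ within the box. Move to the endpoint with the larger estimated value. Each step preserves $|x|$, makes a coordinate integral, and loses at most $\theta$. If one fractional coordinate remains, round it up. The result is feasible because $K$ is an integer, and the total loss is at most $\theta K$.

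Finally, return the rounded inventory with the largest estimated revenue over all thresholds. Its revenue is at least
$$\mathrm{OPT}/2-3\theta K-\theta\ge(1/2-4\varepsilon)\mathrm{OPT}.$$
Rescaling $\varepsilon$ proves Theorem 2. ∎

## 4. Open questions

The exponent in Theorem 1 is large, reaching $(1/\varepsilon)^{O(1/\varepsilon)}$ in the enumeration for small $K$. Our reduction shows only weak NP-hardness, so a fully polynomial scheme for MNL is not ruled out. For the Markov chain model, any factor above $1/2$ would also improve the best known guarantee for a single customer.
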